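\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\cu}{\nabla\times}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ST}{S_{\mathcal T}}
\newcommand{\Sc}{S_{\mathrm{curl}}}
\newcommand{\rc}{\mathsf c}
\newcommand{\rd}{\mathsf d}
\newcommand{\ir}{\int_{\R^3}}
\newcommand{\ip}{\int_\Pi}
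\newcommand{\rh}{\rightharpoonup}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\title[The ring solution of the critical curl-curl equation]{Minimality and nondegeneracy of the ring solution of the critical curl-curl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\cu\cu u=|u|^4u$ in $\R^3$, which is the diagonal case of the critical curl-curl system of Lane--Emden type. Its ground states exist but have not been identified. A natural candidate is the ring $U$, the least energy solution with circular field lines. We prove that $U$ is, up to symmetries, a strict local minimizer of the Sobolev-curl quotient among all vector fields, with a quadratic remainder. It is also nondegenerate, and its orbit is isolated in the set of finite energy solutions. Moreover, $U$ is the unique global minimizer among all axially symmetric fields, and among all fields with a rotational symmetry of order at least $110$. The main tool is an identity for Branson's conformally covariant operator which reduces the linearized Maxwell system to a scalar eigenvalue problem in the hyperbolic plane. Global minimality without any symmetry assumption remains open.
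\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of critical elliptic equations rests on two facts. The optimizers in the Sobolev inequality are known \cite{Aubin,Talenti}, and they are nondegenerate, which makes the inequality stable \cite{BE}. For the critical Lane--Emden system the ground state is not explicit in general, but it is still unique and nondegenerate \cite{HV,FKP}.

Far less is known when $-\Delta$ is replaced by the curl-curl operator. Arkoudis, Mederski and Szulkin \cite{AMS} have recently shown that the system
\begin{equation}\label{system}
\cu\cu u=|v|^{q-2}v,\qquad \cu\cu v=|u|^{p-2}u\qquad\text{in }\R^3
\end{equation}
has a ground state whenever $p,q>3$ and $1/p+1/q=1/3$. If $p=q=6$, then $u=v$ for each finite energy solution \cite[Theorem 1.3]{AMS}, and \eqref{system} becomes
\begin{equation}\label{eq}
\cu\cu u=|u|^4u\qquad\text{in }\R^3 .
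\end{equation}
This is the equation we study. Denote the $L^r$-norm by $|\cdot|_r$ and let
\[
\cD:=\{u\in L^6(\R^3,\R^3):\cu u\in L^2\},\qquad \cW:=\{w\in\cD:\cu w=0\},
\]
\[
\|u\|:=|\cu u|_2,\qquad [u]:=\inf_{w\in\cW}|u+w|_6 .
\]
Mederski and Szulkin \cite{MS1} proved that
\[
\Sc:=\inf_{u\in\cD\setminus\cW}Q(u),\qquad Q(u):=\frac{\|u\|^2}{[u]^2},
\]
is positive and attained. The minimizers, suitably normalized, are the ground states of \eqref{eq}. In \cite[Section 7, (P2)--(P3)]{MS1} they asked what the ground states look like and whether they are symmetric.

These questions are open, see \cite{LWWY,Med}. So is the analogous problem of Frank and Loss \cite{FL} for the $L^{3/2}$-norm of the curl. There the explicit Loss--Yau field is not optimal \cite{WZ1,BM}, although it does optimize a related helicity inequality \cite{WZ2}. Solutions of \eqref{eq} with circular field lines were found in \cite{GMS}. Minimizers in the toroidal and the poloidal class (defined in Section \ref{sec:setting}) exist by \cite{MS2}. For the exponent $3/2$, Mederski \cite{Med} classified them by passing to the hyperbolic plane and conjectured that they are global minimizers. To our knowledge no specific solution of \eqref{eq} has been shown to minimize $Q$ even locally, and it has not been decided which of the two classes gives the lower value of $Q$.

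Let us describe the candidate. We use cylindrical coordinates $(r,\theta,z)$. The half-plane $\Pi:=\{(r,z):r>0\}$ with the metric $r^{-2}(dr^2+dz^2)$ is the hyperbolic plane $\Hy$, and
\[
s:=\frac{1+r^2+z^2}{2r}
\]
is the hyperbolic cosine of the distance to $(1,0)$. Let $f=f(s)$ be the unique positive radial solution in $H^1(\Hy)$ of
\begin{equation}\label{hyp}
-\Delta_{\Hy}f+\tfrac34f=f^5 .
\end{equation}
We call
\[
U:=\omega\,e_\theta,\qquad \omega:=r^{-1/2}f(s),
\]
the \emph{ring}, and we put $\ST:=Q(U)$. The field $U$ solves \eqref{eq}. Both \eqref{eq} and $Q$ are invariant under the group $\Gamma$ of maps
\[
(\gamma u)(x)=\lambda^{1/2}R^{-1}u(\lambda Rx+y),\qquad \lambda>0,\ R\in SO(3),\ y\in\R^3 .
\]
Set
\[
d(u):=\inf\{\|u-c\,\gamma U\|:c\in\R,\ \gamma\in\Gamma\}.
\]

Our main result is the sharp Sobolev-curl inequality near the ring. No symmetry is assumed.

\begin{Th}\label{thm:main}
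There exist $\delta,c_0>0$ such that
\[
\ir|\cu u|^2\,dx\ \ge\ \ST\inf_{w\in\cW}\Big(\ir|u+w|^6\,dx\Big)^{1/3}+c_0\,d(u)^2
\]
for all $u\in\cD$ with $d(u)\le\delta\|u\|$.
\end{Th}

The tangent space $\cZ$ to the orbit $\Gamma U$ at $U$ has dimension six. It is spanned by
\[
\partial_iU\ \ (i=1,2,3),\qquad \tfrac12U+(x\cdot\nabla)U,\qquad ((e_i\times x)\cdot\nabla)U-e_i\times U\ \ (i=1,2).
\]

\begin{Th}\label{thm:nondeg}
{\rm(a)} A field $h\in\cD$ solves
\begin{equation}\label{lin}
\cu\cu h=|U|^4h+4|U|^2(U\cdot h)U
\end{equation}
if and only if $h\in\cZ$.

{\rm(b)} There exists $\delta>0$ such that each solution $u\in\cD$ of \eqref{eq} with $\|u-U\|<\delta$ belongs to $\Gamma U$.
\end{Th}

Under a symmetry assumption the inequality holds globally. We say that $u$ is \emph{$n$-symmetric} if, after a translation, $u(Rx)=Ru(x)$ for a rotation $R$ of order $n$. An axially symmetric field is $n$-symmetric for every $n$.

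\begin{Th}\label{thm:sym}
If $u\in\cD\setminus\cW$ is $n$-symmetric for some $n\ge110$, then $Q(u)\ge\ST$, with equality if and only if $d(u)=0$. In particular, a ground state of \eqref{eq} with such a symmetry belongs to $\Gamma U$. The same holds for both components of a ground state of \eqref{system} with $p=q=6$.
\end{Th}

We do not prove that $\Sc=\ST$, and we do not treat \eqref{system} for $p\ne q$. Our results show that if $\Sc<\ST$, then all ground states lie at a definite distance from the rings and have no rotational symmetry of order $110$ or more.

The difficulty in Theorems \ref{thm:main} and \ref{thm:nondeg} is that \eqref{lin} is a strongly indefinite system with no maximum principle, and $f$ is not explicit. We expand in Fourier modes $e^{im\theta}$. The modes $m=\pm1$ contain four elements of $\cZ$, so no estimate with a loss can suffice there. We therefore drop the divergence constraint and replace the curl-curl operator by
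\[
P:=\cu\cu{}+\tfrac13\nabla\dv ,
\]
the conformally covariant operator on one-forms found by Branson \cite{Branson}. This produces an additional solution of the linearized problem, so that three are known for $m=1$. On the other hand, an identity for $P$ shows that this mode has room for at most three neutral or unstable directions. Hence the known solutions account for all of them. The modes $|m|\ge2$ are then compared with $m=1$, in the spirit of Newcomb's analysis of the linear pinch \cite{Newcomb}.

Section \ref{sec:setting} collects preliminaries and settles the axially symmetric case. The linearized problem is analyzed in Section \ref{sec:spec}, and the three theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app} contains an estimate for poloidal fields.

\section{Functional setting and preliminaries}\label{sec:setting}

We recall some facts from \cite{MS1}. We have $\cD=\cV\oplus\cW$, where $\cV$ consists of the divergence-free fields in $\cD^{1,2}(\R^3,\R^3)$ and $\cW$ is the $L^6$-closure of $\nabla C_0^\infty(\R^3)$. On $\cV$ we have $\|v\|=|\nabla v|_2$. We write $(u,v):=\ir\cu u\cdot\cu v\,dx$. The infimum defining $[u]$ is attained at a unique $w(u)\in\cW$, characterized by
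\[
\dv\big(|u+w(u)|^4(u+w(u))\big)=0 .
\]
The space $C_0^\infty(\R^3,\R^3)$ is dense in $\cD$, so \eqref{eq} and \eqref{lin} may be tested with any element of $\cD$.

A divergence-free field $K\in L^{6/5}(\R^3,\R^3)$ annihilates $\cW$. For such $K$ put
\begin{equation}\label{G}
\cG(K):=\ir K\cdot(-\Delta)^{-1}K\,dx=\sup_{h\in\cD}\Big\{2\ir K\cdot h\,dx-\|h\|^2\Big\}.
\end{equation}
Thus $\ir K\cdot h\,dx\le\cG(K)^{1/2}\|h\|$ for $h\in\cD$.

A field is \emph{axially symmetric} if its components in the frame $e_r,e_\theta,e_z$ do not depend on $\theta$. It is then the sum of a \emph{toroidal} field $b\,e_\theta$ and a \emph{poloidal} field $a_re_r+a_ze_z$. These are its odd and even parts under the reflection in a plane containing the axis. Hence they are orthogonal for all the reflection invariant quadratic forms below. Toroidal fields are divergence-free.

Let $d\sigma:=2\pi r\,dr\,dz$ and
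\[
\cE(b):=\ip\Big(|\nabla b|^2+\frac{|b|^2}{r^2}\Big)d\sigma,\qquad \cH:=\{b\in H^1_{loc}(\Pi,\C):\cE(b)<\infty\}.
\]
Then $\|be_\theta\|^2=\cE(b)$ and $[be_\theta]=|be_\theta|_6$. For $b=r^{-1/2}g$ we have
\begin{equation}\label{toH}
\cE(b)=2\pi\int_{\Hy}\big(|\nabla g|^2+\tfrac34|g|^2\big),\qquad \ip|b|^6\,d\sigma=2\pi\int_{\Hy}|g|^6 .
\end{equation}
In particular, $C_0^\infty(\Pi)$ is dense in $\cH$. The corresponding reduction for the exponent $3/2$ is in \cite{Med}.

We use the following results of Mancini and Sandeep \cite{MaSa}. Equation \eqref{hyp} has exactly one positive solution $f\in H^1(\Hy)$, up to isometries. It is radial, strictly decreasing and exponentially decaying in the distance to its centre, and it minimizes the quotient determined by \eqref{toH}. The centre can be moved to any point by a dilation and a translation in $z$. So $\ST$ is the minimum of $Q$ on toroidal fields, and every toroidal minimizer has the form $c\,\gamma U$.

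For radial functions the area element is $ds\,d\phi$, where $\phi$ is the polar angle, and \eqref{hyp} reads
\begin{equation}\label{ode}
-((s^2-1)f')'+\tfrac34f=f^5,\qquad s>1 .
\end{equation}
Standard ODE asymptotics give $f\asymp s^{-3/2}$ and $f'=O(s^{-5/2})$. Hence $\omega\asymp r(1+|x|^2)^{-3/2}$. Since the axis has zero capacity, $-\Delta U=|U|^4U$ in all of $\R^3$. Elliptic estimates show that $U$ is smooth and $|D^jU|\le C_j(1+|x|)^{-2-j}$. Thus $\cZ\subset\cV$, and the elements of $\cZ$ solve \eqref{lin}. Moreover,
\begin{equation}\label{energy}
\|U\|^2=|U|_6^6=\ST^{3/2}.
\end{equation}
The test function $g=s^{-5/2}$ in \eqref{toH} yields
\begin{equation}\label{upper}
\ST\le\tfrac{17}{24}(224\pi^4)^{1/3}<19.8 .
\end{equation}

The next lemma contains all the spectral information on $f$ that we need. For nondegeneracy in hyperbolic space see also \cite{GS}; we give a short direct proof. Put
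\[
\cE^*(\kappa):=\sup_{b\in\cH}\Big\{2\re\ip\kappa\bar b\,d\sigma-\cE(b)\Big\},\qquad
\cZ_0:=\spn\{\omega_z,\ \tfrac12\omega+r\omega_r+z\omega_z\}.
\]

\begin{Lem}\label{lem:scalar}
{\rm(a)} $\cE(b)\ge\ip\omega^4|b|^2d\sigma$ for $b\in\cH$, with equality only if $b\in\C\omega$. If $b\in\cZ_0$, then $\cE(b)=5\ip\omega^4|b|^2d\sigma$.

{\rm(b)} If $\ip\omega^{-4}|\kappa|^2d\sigma<\infty$ and $\ip\kappa\omega\,d\sigma=0$, then
\[
\cE^*(\kappa)\le\tfrac15\ip\omega^{-4}|\kappa|^2d\sigma ,
\]
with equality if and only if $\kappa\in\omega^4\cZ_0$.
\end{Lem}

\begin{proof}
The problem $(-\Delta_{\Hy}+\frac34)g=\mu f^4g$ has discrete spectrum. Its first eigenvalue is $1$, with eigenspace $\C f$. Since $f$ is a minimizer, the second eigenvalue is at least $5$. By expansion in eigenfunctions it suffices to show that the eigenspace for $\mu=5$ is $r^{1/2}\cZ_0$.

Separate variables with the factor $e^{il\phi}$. For $l=\pm1$ the derivative of $f$ with respect to the distance is an eigenfunction of one sign, with $\mu=5$. So $5$ is the lowest eigenvalue for these $l$, it is simple, and all eigenvalues for $|l|\ge2$ are larger. The two eigenfunctions span $r^{1/2}\cZ_0$.

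Suppose there is a real radial eigenfunction $\zeta$ with $\mu=5$. It is the second radial eigenfunction, so it changes sign exactly once, say at $s_0$. Also $\zeta=O(s^{-3/2})$ and $\zeta'=O(s^{-5/2})$. Let $L:=-\Delta_{\Hy}+\frac34-5f^4$. By \eqref{ode},
\[
Lf=-4f^5,\qquad L\big((s^2-1)f'\big)=2f^5\Theta,\qquad\text{where }\Theta:=s\big(1-\tfrac34f^{-4}\big).
\]
Multiply by $\zeta$ and integrate by parts. The boundary terms vanish, and we get
\begin{equation}\label{zeta}
\int_1^\infty\zeta f^5\,(\Theta-\Theta(s_0))\,ds=0 .
\end{equation}
Now $f^5\Theta'=f^5-\frac34f+3sf'$, which is negative wherever $f^4\le\frac34$. If $f(s)^4>\frac34$, then $f^5-\frac34f$ decreases on $[1,s]$. In this case \eqref{ode} gives
\[
-(s^2-1)f'(s)\ge(s-1)\big(f^5-\tfrac34f\big)(s),
\]
so $f^5\Theta'\le(2s-1)f'<0$. Thus $\Theta$ is strictly decreasing and the integrand in \eqref{zeta} has one sign, a contradiction.
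\end{proof}

The following estimate is proved in Appendix \ref{app}.

\begin{Lem}\label{lem:pol}
If $K\in L^{6/5}(\R^3,\R^3)$ is poloidal and divergence-free, then $\cG(K)\le\frac1{20}|K|_{6/5}^2$.
\end{Lem}

\begin{Prop}\label{prop:axi}
If $u\in\cD$ is axially symmetric, then $\|u\|^2\ge\ST[u]^2$, with equality only if $d(u)=0$.
\end{Prop}

\begin{proof}
Write $u=u_1+u_2$ with $u_1$ toroidal and $u_2$ poloidal. By uniqueness of $w(u_2)$, the field $\tilde u_2:=u_2+w(u_2)$ is poloidal. Applying Lemma \ref{lem:pol} to $K=|\tilde u_2|^4\tilde u_2$ we obtain
\[
[u_2]^6=\ir K\cdot u_2\,dx\le20^{-1/2}[u_2]^5\|u_2\| ,
\]
so $\|u_2\|^2\ge20[u_2]^2$. The fields $u_1$ and $\tilde u_2$ are pointwise orthogonal. Hence, by the triangle inequality in $L^3$,
\[
[u]^2\le|u_1+\tilde u_2|_6^2\le|u_1|_6^2+[u_2]^2\le\ST^{-1}\|u_1\|^2+\tfrac1{20}\|u_2\|^2 .
\]
Since $\|u\|^2=\|u_1\|^2+\|u_2\|^2$, the inequality follows from \eqref{upper}. Equality forces $\|u_2\|=0$ and $u_1=c\,\gamma U$.
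\end{proof}

\section{Spectral analysis of the linearized problem}\label{sec:spec}

The right-hand side of \eqref{lin} is $Ah$, where
\[
A:=\omega^4(I+4e_\theta\otimes e_\theta)\in L^{3/2}.
\]
Let $L^2_A$ and $\cK$ be the Hilbert spaces of vector fields with the norms
\[
\|h\|_A^2:=\ir Ah\cdot\bar h\,dx,\qquad \|K\|_\cK^2:=\ir A^{-1}K\cdot\bar K\,dx .
\]
Then $L^6\subset L^2_A$ and $\cK\subset L^{6/5}$. The embedding $\cD^{1,2}\subset L^2_A$ is compact, and so is its adjoint $\cK\subset(\cD^{1,2})^*$. The aim of this section is to prove

\begin{Prop}\label{prop:key}
Let $K\in\cK$ be real and divergence-free, and suppose $\ir K\cdot U\,dx=0$. Then $\cG(K)\le\|K\|_\cK^2$, with equality if and only if $K\in A\cZ$.
\end{Prop}

Until the end of the section we allow complex-valued fields. The quadratic form of $P$ is
\[
\cP(h):=\ir\big(|\cu h|^2-\tfrac13|\dv h|^2\big)\,dx .
\]
The symbol of $P$ has the eigenvalues $|\xi|^2$ and $-\frac13|\xi|^2$. Hence $P$ is an isomorphism from $\cD^{1,2}$ onto its dual, and $P^{-1}=(-\Delta)^{-1}$ on divergence-free fields. We may therefore extend \eqref{G} to all $K\in\cK$ by
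\[
\cG(K):=\ir P^{-1}K\cdot\bar K\,dx .
\]
This is the quadratic form of the compact self-adjoint operator $AP^{-1}$ on $\cK$.

A field has \emph{mode $m$} if it is of the form
\[
h=(a_re_r+a_ze_z+b\,e_\theta)e^{im\theta}=:(a,b)_m,\qquad a=(a_r,a_z),
\]
with $a$ and $b$ defined on $\Pi$. All our quadratic forms are invariant under rotations about the axis, so different modes are orthogonal for each of them. Let $\cK_m$ be the mode $m$ subspace of $\cK$, and let
\[
\cX_m:=\{(a,b)_m:a_r,a_z,b\in\cH\}\subset\cD^{1,2}.
\]
Since the axis has zero capacity, the fields $(a,b)_m$ with components in $C_0^\infty(\Pi)$ are dense in the mode $m$ subspace of $\cD^{1,2}$.

For $\tau\in\R$ put
\[
\rc_\tau a:=\partial_za_r-\partial_ra_z+\tau\frac{a_z}r,\qquad
\rd_\tau a:=\partial_ra_r+\partial_za_z-\tau\frac{a_r}r ,
\]
and let
\[
\cE(a):=\cE(a_r)+\cE(a_z),\qquad X_r:=\ip\frac{|a_r|^2}{r^2}\,d\sigma,\qquad X_z:=\ip\frac{|a_z|^2}{r^2}\,d\sigma .
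\]

\begin{Lem}\label{lem:id}
Let $h=(a,b)_m\in\cX_m$ and $\beta:=imb/r$.

{\rm(a)} If $\rd_1a=0$, then $\|h\|^2=\cE(b)+\cM_m(a)$, where
\[
\cM_m(a):=\cE(a)+(m^2-4)X_r+(m^2-1)X_z .
\]

{\rm(b)} In general,
\begin{equation}\label{Pid}
\cP(h)=\cE(b)+\cN_m(a)-\frac13\ip|\beta+4\,\rd_{1/2}a|^2\,d\sigma ,
\end{equation}
where
\[
\cN_m(a):=\ip\big(|\rc_{1/2}a|^2+5|\rd_{1/2}a|^2\big)\,d\sigma+(m^2-\tfrac14)(X_r+X_z).
\]

{\rm(c)} $\cN_1(a)\ge\frac13\cE(a)$.
\end{Lem}

\begin{proof}
All integrals are taken over $\Pi$ with respect to $d\sigma$. The integrations by parts are justified by density. Put
\[
T:=\re\int\frac{\bar a_r}r\,\partial_za_z=\re\int\frac{\bar a_r}r\,\rd_0a .
\]
Then
\begin{equation}\label{parts}
\begin{gathered}
\int|\rd_\tau a|^2=\int|\rd_0a|^2-2\tau T+\tau^2X_r,\qquad
\int|\rc_\tau a|^2=\int|\rc_0a|^2-2\tau T+\tau^2X_z,\\
\int\big(|\rc_0a|^2+|\rd_0a|^2\big)=\int|\nabla a|^2-2T .
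\end{gathered}
\end{equation}
In cylindrical coordinates,
\[
|\cu h|^2=|\rc_0a|^2+r^{-2}|\nabla(rb)-ima|^2,\qquad |\dv h|=|\beta+\rd_{-1}a| .
\]
Expanding the square and integrating the mixed term by parts, we get
\begin{equation}\label{curlid}
\|h\|^2=\cE(b)+\int|\rc_0a|^2+m^2(X_r+X_z)-2\re\int\bar\beta\,\rd_1a .
\end{equation}

(a) If $\rd_1a=0$, then $T=X_r$, and \eqref{parts} gives $\int|\rc_0a|^2=\int|\nabla a|^2-3X_r$. Insert this in \eqref{curlid}.

(b) Since $3\rd_1+\rd_{-1}=4\rd_{1/2}$,
\[
-2\re(\bar\beta\,\rd_1a)-\tfrac13|\beta+\rd_{-1}a|^2=-\tfrac13|\beta+4\rd_{1/2}a|^2+\tfrac{16}3|\rd_{1/2}a|^2-\tfrac13|\rd_{-1}a|^2 .
\]
By \eqref{parts},
\[
\int|\rc_0a|^2+\frac13\int\big(|\rd_{1/2}a|^2-|\rd_{-1}a|^2\big)=\int|\rc_0a|^2-T-\frac{X_r}4=\int|\rc_{1/2}a|^2-\frac{X_r+X_z}4 .
\]
Together with \eqref{curlid} this gives \eqref{Pid}.

(c) Again by \eqref{parts},
\[
\int\big(|\rc_\tau a|^2+|\rd_\tau a|^2\big)=\cE(a)-(2+4\tau)T+(\tau^2-1)(X_r+X_z).
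\]
The choice $\tau=1$ shows that $6T\le\cE(a)$. The choice $\tau=\frac12$ then gives $\cN_1(a)\ge\cE(a)-4T\ge\frac13\cE(a)$.
\end{proof}

The two expressions which couple $a$ and $b$ can be removed by a change of gauge.

\begin{Lem}\label{lem:gauge}
Let $h\in\cX_m$ with $m\ge1$. There is a curl-free $w\in\cX_m$ such that $h+w=(a,b)_m$ satisfies $\rd_1a=0$. If $m=1$, then $w$ may instead be chosen so that $ib/r+4\,\rd_{1/2}a=0$.
\end{Lem}

\begin{proof}
We look for $w=(\nabla\vp,im\vp/r)_m$. In both cases we have to solve
\begin{equation}\label{gaugeeq}
\vp_{rr}+\vp_{zz}-\frac\tau r\vp_r-\frac\nu{r^2}\vp=F\qquad\text{in }\Pi
\end{equation}
for a given $F\in L^2(d\sigma)$, with $(\tau,\nu)=(1,0)$ or $(\frac12,\frac14)$. For $\vp\in C_0^\infty(\Pi)$,
\[
\ip\frac{|\vp|^2}{r^3}\,dr\,dz=\re\ip\frac{\vp_r\bar\vp}{r^2}\,dr\,dz,\qquad\text{hence}\qquad
\ip\frac{|\vp|^2}{r^3}\,dr\,dz\le\ip\frac{|\vp_r|^2}r\,dr\,dz .
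\]
Testing \eqref{gaugeeq} with $-\bar\eta/r$ leads to the sesquilinear form
\[
\ip\Big(\frac{\nabla\vp\cdot\nabla\bar\eta}r+(\tau-1)\frac{\vp_r\bar\eta}{r^2}+\nu\frac{\vp\bar\eta}{r^3}\Big)dr\,dz .
\]
For $\eta=\vp$ its real part is at least $\frac34\ip r^{-1}|\nabla\vp|^2dr\,dz$. The functional $\eta\mapsto\ip F\bar\eta\,r^{-1}dr\,dz$ is bounded in the same norm. So the Lax--Milgram theorem provides a solution with
\[
\ip\big(r^{-1}|\nabla\vp|^2+r^{-3}|\vp|^2\big)dr\,dz<\infty .
\]
Summing the interior $H^2$-estimates over a Whitney decomposition of $\Pi$, we find that $D^2\vp\in L^2(d\sigma)$. Hence $\vp_r,\vp_z,\vp/r\in\cH$, that is, $w\in\cX_m$.
\end{proof}

We now turn to the first mode. The mode $1$ part of the complexification of $\cZ$ is spanned by the linearly independent fields
\[
Y_1:=(\partial_1+i\partial_2)U,\qquad Y_2:=((\mathbf e\times x)\cdot\nabla)U-\mathbf e\times U,\qquad \mathbf e:=e_1+ie_2 .
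\]

\begin{Lem}\label{lem:one}
$\cG(K)\le\|K\|_\cK^2$ for all $K\in\cK_1$. If equality holds and $K$ is divergence-free, then $K\in\spn\{AY_1,AY_2\}$.
\end{Lem}

\begin{proof}
\emph{Step 1. Three eigenvectors.} The fields $Y_1,Y_2$ are divergence-free and solve \eqref{lin}, so $PY_j=AY_j$. To find a third solution, define
\[
h^\sharp(x):=|x|^{-1}\Big(I-2\frac{x\otimes x}{|x|^2}\Big)h\Big(\frac x{|x|^2}\Big).
\]
This involution preserves modes. It is bounded on $\cD^{1,2}$, by the invariance of the Dirichlet integral under the scalar Kelvin transform and by Hardy's inequality.

To $h=(a,b)_1$ associate the function $g=r^{1/2}b$ and the one-form $\alpha=r^{-1/2}(a_rdr+a_zdz)$ on $\Hy$. In terms of the hyperbolic metric, \eqref{Pid} and the definition of $A$ become
\begin{align*}
\frac{\cP(h)}{2\pi}&=\int_{\Hy}\Big(|\nabla g|^2+\tfrac34|g|^2+|d\alpha|^2+5|\dv\alpha|^2+\tfrac34|\alpha|^2-\tfrac13|ig+4\dv\alpha|^2\Big),\\
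\frac{\|h\|_A^2}{2\pi}&=\int_{\Hy}f^4\big(5|g|^2+|\alpha|^2\big).
\end{align*}
The map $h\mapsto h^\sharp$ pulls $g$ and $\alpha$ back by the inversion in the unit circle. This is an isometry of $\Hy$ which fixes $(1,0)$. Hence both forms are preserved, first for components in $C_0^\infty(\Pi)$ and then, by density, for all mode $1$ fields in $\cD^{1,2}$. It follows that $Y_3:=Y_1^\sharp$ satisfies $PY_3=AY_3$.

For a divergence-free $h$ one has $\dv h^\sharp=-3|x|^{-3}\,x\cdot h(x/|x|^2)$. Since $x\cdot U=0$, we have $x\cdot Y_1=-(U_1+iU_2)\not\equiv0$. So $\dv Y_3$ is a nonzero function in $L^2$, and
\begin{equation}\label{divY}
\dv(AY_3)=\tfrac13\Delta\dv Y_3\ne0 .
\end{equation}
Thus $AY_1,AY_2,AY_3\in\cK_1$ are linearly independent eigenvectors of $AP^{-1}$ with eigenvalue $1$.

\emph{Step 2. An upper bound.} Let $K=(\kappa,\kappa_\theta)_1\in\cK_1$ and $H:=P^{-1}K$. For every $h\in\cD^{1,2}$,
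\[
2\re\ir K\cdot\bar h\,dx-\cP(h)=\cG(K)-\cP(h-H)\ge\cG(K)-\|h-H\|^2 .
\]
Choose $h=(a,b)_1\in\cX_1$ with $\|h-H\|$ arbitrarily small. By Lemma \ref{lem:gauge} we may assume that $ib/r+4\rd_{1/2}a=0$, because a change of gauge does not affect $\|h-H\|$. Then $\cP(h)\ge\cE(b)+\frac13\cE(a)$ by Lemma \ref{lem:id}(b),(c). Therefore
\[
\cG(K)\le\cE^*(\kappa_\theta)+3\cE^*(\kappa_r)+3\cE^*(\kappa_z).
\]
Suppose in addition that
\begin{equation}\label{three}
\ip\kappa_r\omega\,d\sigma=\ip\kappa_z\omega\,d\sigma=\ip\kappa_\theta\omega\,d\sigma=0 .
\end{equation}
Then Lemma \ref{lem:scalar}(b) gives
\begin{equation}\label{codim}
\cG(K)\le\ip\frac{|\kappa_\theta|^2+3|\kappa|^2}{5\omega^4}\,d\sigma=\|K\|_\cK^2-\frac25\ip\frac{|\kappa|^2}{\omega^4}\,d\sigma .
\end{equation}

\emph{Step 3. Counting.} Let $\mathcal F\subset\cK_1$ be spanned by the eigenvectors of $AP^{-1}$ with eigenvalues $\ge1$. Suppose $\dim\mathcal F\ge4$. Then some $K\in\mathcal F\setminus\{0\}$ satisfies \eqref{three}. Since $\cG(K)\ge\|K\|_\cK^2$, \eqref{codim} shows that $\kappa=0$ and $\cG(K)=\|K\|^2_\cK$. The last equality and $K\in\mathcal F$ imply $AP^{-1}K=K$. The equality case of Lemma \ref{lem:scalar}(b) gives $\kappa_\theta=5\omega^4b$ with $b\in\cZ_0\setminus\{0\}$. Hence $H=A^{-1}K=(0,b)_1$, and by \eqref{Pid},
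\[
\cG(K)=\cP(H)=\cE(b)-\frac13\ip\frac{|b|^2}{r^2}\,d\sigma<5\ip\omega^4|b|^2\,d\sigma=\|K\|_\cK^2 ,
\]
a contradiction.

So $\mathcal F=\spn\{AY_1,AY_2,AY_3\}$ by Step 1. Thus $\cG(K)\le\|K\|_\cK^2$ on $\cK_1$, with equality exactly on $\mathcal F$. The last assertion follows from \eqref{divY}.
\end{proof}

\begin{Lem}\label{lem:high}
If $m\ge2$ and $K\in\cK_m\setminus\{0\}$ is divergence-free, then $\cG(K)<\|K\|_\cK^2$.
\end{Lem}

\begin{proof}
First let $m\ge1$ be arbitrary and $K=(\kappa,\kappa_\theta)_m\in\cK_m$. Then $K$ is divergence-free in $\R^3$ if and only if
\begin{equation}\label{divfree}
\rd_{-1}\kappa+im\kappa_\theta/r=0\qquad\text{in }\Pi .
\end{equation}
Indeed, test functions of nonzero mode are $O(r)$, so they can be cut off near the axis with uniformly bounded gradients.

Assume \eqref{divfree}. The supremum in \eqref{G} may be taken over $\cX_m$, and the expression being maximized is gauge invariant. Lemmas \ref{lem:gauge} and \ref{lem:id}(a) therefore give
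\[
\cG(K)=\cE^*(\kappa_\theta)+\cM_m^*(\kappa),\qquad
\cM_m^*(\kappa):=\sup_{a\in\cH^2,\ \rd_1a=0}\Big\{2\re\ip\kappa\cdot\bar a\,d\sigma-\cM_m(a)\Big\}.
\]
Consequently,
\begin{equation}\label{split}
\|K\|_\cK^2-\cG(K)=B(\kappa_\theta)+D_m(\kappa),
\end{equation}
where
\[
B(\kappa_\theta):=\ip\frac{|\kappa_\theta|^2}{5\omega^4}\,d\sigma-\cE^*(\kappa_\theta),\qquad
D_m(\kappa):=\ip\frac{|\kappa|^2}{\omega^4}\,d\sigma-\cM_m^*(\kappa).
\]
The quadratic form $D_m$ is nondecreasing in $m$, because $\cM_m$ is increasing in $m$.

Now let $m\ge2$. Note that $\kappa\ne0$ by \eqref{divfree}. We have $\cM_m(a)\ge\cE(a)+3X_z$, so the supremum $\cM_m^*(\kappa)$ is attained. By Lemma \ref{lem:scalar}(a), $\cM_m(a)\ge\ip\omega^4|a|^2d\sigma$. Equality forces $a=(c\,\omega,0)$, and then $\rd_1a=0$ gives $c=0$. Hence $D_m(\kappa)>0$.

The field $\widetilde K:=(\kappa/m,\kappa_\theta)_1$ is divergence-free by \eqref{divfree}. Using \eqref{split} for $K$ and for $\widetilde K$, and then Lemma \ref{lem:one}, we obtain
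\[
\|K\|_\cK^2-\cG(K)>B(\kappa_\theta)+m^{-2}D_m(\kappa)\ge B(\kappa_\theta)+D_1(\kappa/m)=\|\widetilde K\|_\cK^2-\cG(\widetilde K)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Decompose $K$ into modes; each of them is divergence-free. Lemmas \ref{lem:one} and \ref{lem:high} cover $m\ge1$, and complex conjugation covers $m\le-1$. The mode $0$ is the sum of a toroidal field $\kappa_\theta e_\theta$ and a poloidal field $K'$.

For the toroidal part we have $\cG(\kappa_\theta e_\theta)=\cE^*(\kappa_\theta)$ and $\ip\kappa_\theta\omega\,d\sigma=0$, so Lemma \ref{lem:scalar}(b) applies. For the poloidal part, Lemma \ref{lem:pol}, H\"older's inequality and \eqref{energy} give
\[
\cG(K')\le\tfrac1{20}|K'|_{6/5}^2\le\tfrac1{20}|U|_6^4\,\|K'\|_\cK^2=\tfrac1{20}\ST\|K'\|_\cK^2 ,
\]
and $\ST<20$ by \eqref{upper}. Summing, we get $\cG(K)\le\|K\|_\cK^2$, and the equality cases show that equality implies $K\in A\cZ$. Conversely, if $Y\in\cZ$, then $-\Delta Y=AY$ and $\cG(AY)=\|AY\|_\cK^2$.
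\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:sym}}\label{sec:proofs}

All fields are real from now on.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We follow the scheme of \cite{BE}, with an extra step that accounts for the gauge. Let
\[
\cV_\perp:=\{v\in\cV:(v,Y)=0\text{ for all }Y\in\R U+\cZ\}.
\]

\emph{Step 1. A spectral gap.} The form $\cG$ is weakly continuous on $\cK$. So Proposition \ref{prop:key} yields $\vartheta<1$ such that $\cG(K)\le\vartheta\|K\|_\cK^2$ for every divergence-free $K\in\cK$ which annihilates $\R U+\cZ$.

Let $\pi$ be the orthogonal projection of $L^2_A$ onto the orthogonal complement of $\cW$. For $v\in\cV_\perp$ put $K:=A\pi v$, which is divergence-free. If $Y\in\R U+\cZ$, then $AY$ is divergence-free, so $\pi Y=Y$. Hence $\ir K\cdot Y\,dx=\ir v\cdot AY\,dx$. This integral vanishes, because $AY=-\Delta Y$ on $\cZ$ and $AU=-5\Delta U$. Therefore
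\[
\|\pi v\|_A^2=\ir K\cdot v\,dx\le\cG(K)^{1/2}\|v\|\le\vartheta^{1/2}\|\pi v\|_A\|v\| ,
\]
that is, $\|\pi v\|_A^2\le\vartheta\|v\|^2$.

\emph{Step 2. A gauge of finite rank.} The projection $\pi$ need not be bounded in $L^6$, so we approximate it. Choose $w_1,w_2,\ldots\in\cW$ forming an orthonormal basis of the closure of $\cW$ in $L^2_A$, and set
\[
\pi_Nv:=v-\sum_{j\le N}\Big(\ir Av\cdot w_j\,dx\Big)w_j .
\]
The unit ball of $\cV$ is precompact in $L^2_A$, so $\pi_N\to\pi$ uniformly on it. Fix $\vartheta'\in(\vartheta,1)$ and a large $N$. Then
\begin{equation}\label{piN}
\|\pi_Nv\|_A^2\le\vartheta'\|v\|^2\quad\text{and}\quad|\pi_Nv|_6\le C\|v\|\qquad\text{for all }v\in\cV_\perp .
\end{equation}

\emph{Step 3. Expansion.} We may assume $u\in\cV\setminus\{0\}$ and $\delta<\frac12$. Since $\gamma U\rh0$ when $\gamma$ leaves every compact subset of $\Gamma$, the distance $d(u)$ is attained, with $c\ne0$. By homogeneity and invariance we may assume
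\[
u=U+v,\qquad v\in\cV_\perp,\qquad \|v\|=d(u)\le2\delta\|U\| .
\]
Let $h:=\pi_Nv$. Then $h-v\in\cW$ and $\ir|U|^4U\cdot h\,dx=(U,v)=0$. Hence
\[
[u]^6\le|U+h|_6^6\le|U|_6^6+3\|h\|_A^2+C\big(|h|_6^3+|h|_6^6\big).
\]
By \eqref{energy}, \eqref{piN} and the concavity of $t\mapsto t^{1/3}$,
\[
\ST[u]^2\le\|U\|^2+\vartheta'\|v\|^2+C\|v\|^3 .
\]
Since $\|u\|^2=\|U\|^2+\|v\|^2$, the conclusion holds with $c_0=(1-\vartheta')/2$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
(a) Let $h\in\cD$ solve \eqref{lin}. Then $K:=Ah\in\cK$ is divergence-free and $\cG(K)=\ir K\cdot h\,dx=\|K\|_\cK^2$. Moreover,
\[
\ir K\cdot U\,dx=(h,U)=\ir|U|^4U\cdot h\,dx=\frac15\ir K\cdot U\,dx ,
\]
so this integral is zero. By Proposition \ref{prop:key}, $h\in\cZ$. The converse was noted in Section \ref{sec:setting}.

(b) Suppose $u_n\notin\Gamma U$ are solutions and $t_n:=\|u_n-U\|\to0$. Acting with $\Gamma$, we may assume that $U$ is a point of the orbit nearest to $u_n$. Then $(u_n-U,Y)=0$ for all $Y\in\cZ$. With $F(u):=|u|^4u$ we have
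\begin{equation}\label{mono}
c\,|u_n-U|_6^6\le\ir(F(u_n)-F(U))\cdot(u_n-U)\,dx=t_n^2
\end{equation}
for some $c>0$. So $t_n>0$, and $u_n\to U$ in $L^6$ and, along a subsequence, a.e. Write
\[
F(u_n)-F(U)=A_n(u_n-U),\qquad A_n:=\int_0^1F'(U+t(u_n-U))\,dt .
\]
The matrices $A_n$ are symmetric, $A_n\ge c|U|^4I$, and $A_n^{1/2}\to A^{1/2}$ in $L^3$ and a.e.

Let $h_n$ be the $\cV$-component of $(u_n-U)/t_n$, and put
\[
g_n:=A_n^{1/2}(u_n-U)/t_n,\qquad K_n:=A_n^{1/2}g_n=-\Delta h_n .
\]
Then $\|h_n\|=1$, and $|g_n|_2=1$ by \eqref{mono}. Along a subsequence, $h_n\rh h$ in $\cV$ and $g_n\rh g$ in $L^2$. Hence $K_n\rh K:=A^{1/2}g=-\Delta h$ in $L^{6/5}$. By compactness, $A_n^{1/2}h_n\to A^{1/2}h$ in $L^2$. Therefore
\[
\cG(K)=\ir K\cdot h\,dx=\lim_{n\to\infty}\ir K_n\cdot h_n\,dx=1\ge|g|_2^2=\|K\|_\cK^2 .
\]
By dominated convergence, $A_n^{-1/2}F(U)\to\frac15A^{1/2}U$ in $L^2$. So
\[
\ir K_n\cdot U\,dx=(h_n,U)=\ir A_n^{-1/2}F(U)\cdot g_n\,dx\longrightarrow\frac15\ir K\cdot U\,dx ,
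\]
and thus $\ir K\cdot U\,dx=0$. Proposition \ref{prop:key} now gives $K\in A\cZ$, that is, $h\in\cZ$. Since $h$ is orthogonal to $\cZ$, we get $h=0$. This contradicts $\cG(K)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
We may assume that $u\in\cV$ and that the axis of the rotation is the $z$-axis. Write $u=u_0+v$, where $u_0$ is the mode $0$ part of $u$. Then $\|u\|^2=\|u_0\|^2+\|v\|^2$, and $v$ contains only modes $m\in n\mathbb Z\setminus\{0\}$. The Cartesian components of $v$ thus have angular frequencies of modulus at least $n-1$, so
\[
\ir\frac{|v|^2}{r^2}\,dx\le\frac{\|v\|^2}{(n-1)^2}.
\]

Let $\chi_1:=|\cos(n\theta/2)|$ and $\chi_2:=|\sin(n\theta/2)|$. Each $\chi_jv$ is a sum of $n$ congruent fields in $\cD^{1,2}$, supported in nonoverlapping wedges. Apply to each of them the Sobolev inequality, with its constant $S=3(\pi/2)^{4/3}$. Since $\chi_1^2+\chi_2^2=1$, we obtain
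\[
n^{2/3}S|v|_6^2\le n^{2/3}S\sum_{j=1}^2|\chi_jv|_6^2\le\sum_{j=1}^2|\nabla(\chi_jv)|_2^2
=\|v\|^2+\frac{n^2}4\ir\frac{|v|^2}{r^2}\,dx .
\]
For $n\ge110$ we have $n^{2/3}S>125.7$ and $1+\frac{n^2}{4(n-1)^2}<1.255$. Hence $100|v|_6^2\le\|v\|^2$.

Next we use the uniform smoothness of $L^6$, cf.\ \cite{BCL}. Let $\tilde u_0:=u_0+w(u_0)$, which is axially symmetric, and let $N(t):=|\tilde u_0+tv|_6^2$. Then $N'(0)=0$, because $v$ has no mode $0$. Direct differentiation and H\"older's inequality give $N''\le10|v|_6^2$. Therefore
\[
[u]^2\le N(1)\le[u_0]^2+5|v|_6^2\le[u_0]^2+\tfrac1{20}\|v\|^2 .
\]
In view of \eqref{upper},
\[
\|u\|^2-\ST[u]^2\ge\|u_0\|^2-\ST[u_0]^2+\tfrac1{100}\|v\|^2 .
\]
The inequality $Q(u)\ge\ST$ and its equality case now follow from Proposition \ref{prop:axi}.

Finally, a ground state $u$ satisfies $Q(u)=\Sc\le\ST$. If it is $n$-symmetric, then $u=c\,\gamma U+w$ with $w\in\cW$. The equation gives $w(u)=0$, so $w=0$, and then $c=\pm1$. Since $-U$ is obtained from $U$ by a half-turn about the $x_1$-axis, $u\in\Gamma U$. The statement on \eqref{system} follows from \cite[Theorem 1.3]{AMS}.
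\end{proof}

\appendix

\section{A lower bound for poloidal fields}\label{app}

We derive Lemma \ref{lem:pol} from a weighted isoperimetric inequality. For a smooth open set $E\Subset\Pi$ put
\[
\mu(E):=\int_E\frac{dr\,dz}r,\qquad \ell(E):=\int_{\partial E}r^{-1/3}\,dl ,
\]
where $dl$ is the Euclidean arc length.

\begin{Lem}\label{lem:iso}
$\ell(E)^3\ge\frac{9\pi}2\mu(E)^2$.
\end{Lem}

\begin{proof}
The set $E$ is covered by the interiors of its boundary curves, and $t\mapsto t^{3/2}$ is superadditive. So we may assume that $\partial E$ is a single Jordan curve. Let $y:=\frac32r^{2/3}$, and let $[y_0-\varrho,y_0+\varrho]$ be the range of $y$ on $\partial E$. Then $0<\varrho<y_0$. By the inequality between the arithmetic and geometric means,
\[
\partial_r\big(r^{-1/3}(y-y_0)\big)=\tfrac12r^{-2/3}+\tfrac13y_0r^{-4/3}\ge\frac{(2y_0/3)^{1/2}}r .
\]
Green's formula therefore gives
\[
\mu(E)\le\Big(\frac3{2\varrho}\Big)^{1/2}\int_{\partial E}|y-y_0|\,r^{-1/3}|dz| .
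\]
Since $|dy|=r^{-1/3}|dr|$, the Cauchy--Schwarz inequality yields
\[
|y-y_0|\,r^{-1/3}|dz|+\sqrt{\varrho^2-(y-y_0)^2}\,|dy|\le\varrho\,r^{-1/3}dl .
\]
The variable $y$ runs through its range at least twice, so the second term integrates to at least $\pi\varrho^2$. Hence
\[
\mu(E)\le(3\varrho/2)^{1/2}\big(\ell(E)-\pi\varrho\big).
\]
The right-hand side is largest for $\varrho=\ell(E)/(3\pi)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pol}]
The field $\mathbf B:=\cu(-\Delta)^{-1}K\in\cD^{1,6/5}(\R^3,\R^3)$ is toroidal. It satisfies $\cu\mathbf B=K$ and $|\mathbf B|_2^2=\cG(K)$. The axis has zero $6/5$-capacity, so by density we may assume that $\mathbf B=r^{-1}\Psi e_\theta$ with $\Psi\in C_0^\infty(\Pi)$. Then
\[
\cG(K)=2\pi\ip\Psi^2\,d\mu,\qquad |K|_{6/5}^{6/5}=2\pi\ip\big(r^{2/3}|\nabla\Psi|\big)^{6/5}d\mu .
\]

Let $\Psi^*$ be the radially nonincreasing function on $\R^3$ whose superlevel sets have volume $\mu(\{|\Psi|>t\})$. By Lemma \ref{lem:iso}, $\ell(E)$ is at least half the surface area of a ball in $\R^3$ of volume $\mu(E)$. Moreover, $\ell$ is the perimeter that appears in the coarea formula for $r^{2/3}|\nabla\Psi|\,d\mu$. The usual proof of the P\'olya--Szeg\H{o} inequality, by the coarea formula and H\"older's inequality, then gives
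\[
\ip\big(r^{2/3}|\nabla\Psi|\big)^{6/5}d\mu\ge2^{-6/5}\ir|\nabla\Psi^*|^{6/5}dx .
\]
The sharp Sobolev inequality \cite{Aubin,Talenti}, whose optimizer for this exponent is $(1+|x|^6)^{-3/2}$, states that
\[
|\nabla\Psi^*|_{6/5}^2\ge27(\pi^2/12)^{2/3}|\Psi^*|_2^2 .
\]
Combining these facts, we arrive at
\[
|K|_{6/5}^2\ge\frac{27\pi^2}{4\cdot6^{2/3}}\,\cG(K),
\]
and the constant is greater than $20.1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} I. Arkoudis, J. Mederski, A. Szulkin, \emph{On a critical curl-curl system of Lane--Emden type}, arXiv:2610.21747.

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BCL} K. Ball, E. A. Carlen, E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

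\bibitem{BM} B. Bieganowski, J. Mederski, \emph{Explicit counterexamples to Frank--Loss optimizer conjectures for critical Dirac and vector Sobolev inequalities}, arXiv:2610.15787.

\bibitem{Branson} T. Branson, \emph{Conformally covariant equations on differential forms}, Comm. Partial Differential Equations 7 (1982), 393--431.

\bibitem{FKP} R. L. Frank, S. Kim, A. Pistoia, \emph{Non-degeneracy for the critical Lane--Emden system}, Proc. Amer. Math. Soc. 149 (2021), 265--278.

\bibitem{FL} R. L. Frank, M. Loss, \emph{Existence of optimizers in a Sobolev inequality for vector fields}, Ars Inven. Anal. (2022), Paper No. 1.

\bibitem{GMS} M. Gaczkowski, J. Mederski, J. Schino, \emph{Multiple solutions to cylindrically symmetric curl-curl problems and related Schr\"odinger equations with singular potentials}, SIAM J. Math. Anal. 55 (2023); arXiv:2006.03565.

\bibitem{GS} D. Ganguly, K. Sandeep, \emph{Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space}, Commun. Contemp. Math. 17 (2015); arXiv:1304.3216.

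\bibitem{HV} J. Hulshof, R. C. A. M. van der Vorst, \emph{Asymptotic behaviour of ground states}, Proc. Amer. Math. Soc. 124 (1996), 2423--2431.

\bibitem{LWWY} Y. Liu, J. Wang, X. Wang, W. Yang, \emph{Domain dependence of Sobolev-curl constants and structure of critical curl-curl solutions}, arXiv:2610.14529.

\bibitem{MaSa} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{Med} J. Mederski, \emph{Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{MS1} J. Mederski, A. Szulkin, \emph{A Sobolev-type inequality for the curl operator and ground states for the curl-curl equation with critical Sobolev exponent}, Arch. Ration. Mech. Anal. 241 (2021), 1815--1842.

\bibitem{MS2} J. Mederski, A. Szulkin, \emph{Optimizers in Sobolev-curl inequalities}, preprint (2025).

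\bibitem{Newcomb} W. A. Newcomb, \emph{Hydromagnetic stability of a diffuse linear pinch}, Ann. Physics 10 (1960), 232--267.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) 110 (1976), 353--372.

\bibitem{WZ1} G. Wang, M. Zhang, \emph{On the sharp constants in curl-Sobolev inequalities on $\mathbb S^n$}, arXiv:2607.19091.

\bibitem{WZ2} G. Wang, M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\end{thebibliography}

\end{document}
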